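# Infrared factorization and gauge invariant running in conformal and quadratic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the infrared logarithms that separate the "physical" momentum running of four-derivative gravity from its $\mu$-running. In quadratic gravity we show, to all loop orders and for Euclidean kinematics, that they factorize into an average over constant metrics and cancel in diffeomorphism invariant expectation values. We then construct two gauge invariant running couplings that are ultraviolet and infrared finite to all orders. Their one-loop beta functions are those of the $\mu$-running. At one loop, the same mechanism gives the momentum running of conformal gravity in closed form, for linear covariant gauges and any ultralocal parametrization of the metric. The published coefficient $93/5$ belongs to a family that takes both signs. This family reduces to $199/15$ in gauges where all one-loop $n$-point functions are infrared finite.

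## I. Introduction

In a massless two-derivative theory, an off-shell Euclidean amplitude depends on the renormalization scale $\mu$ only through ratios with the momenta, so ultraviolet divergences control its high energy behavior. With a propagator $1/k^4$ this argument fails. An infrared mass $m$ is needed even off shell, and $\log(p/m)$ appears next to $\log(p/\mu)$.

Buccio, Donoghue, Menezes and Percacci [1] proposed to define a physical running from the full coefficient of $\log p$ in the curvature form factors. In quadratic gravity they found asymptotic freedom without tachyons. Buccio, Parente and Zanusso [2] applied this definition to conformal gravity and obtained $(4\pi)^2\beta_{1/\lambda}=93/5$ in place of $199/15$. They left gauge independence open.

It was later shown that the momentum running depends on the gauge and on the parametrization [3,4], and that on-shell amplitudes contain process dependent infrared logarithms [3]; see also [5]. These results are at one loop, and they leave the theory without a gauge independent running defined from the scale dependence of an observable. The question has consequences: in running models of inflation, a graceful exit depends on a coefficient that has opposite signs in the two prescriptions [6]. Infrared finiteness to all orders is known for shift symmetric four-derivative scalars [7], but the gravitational vertices have no such symmetry.

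Here we solve the problem for Euclidean observables. A constant shift of the metric is a linear change of coordinates, and we show that the infrared logarithms of quadratic gravity are, to all orders, an average over such shifts. They therefore cancel in invariant quantities, from which we build finite running couplings.

The guiding idea comes from two-dimensional sigma models, where invariant correlators are infrared finite by the theorem of Elitzur and David [8]. An analogy with two dimensions was suggested in [3], and averages over constant metric perturbations are familiar from inflation [9]. Our all-order argument relies on the theory of asymptotic expansions of Feynman integrals [10].

Section II derives the one-loop soft formula and tests it on a scalar field. Section III applies it to conformal gravity. Section IV treats quadratic gravity and contains the main results, Eqs. (20), (22) and (29). Section V states their limits.

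## II. Higher-derivative scalar field

We use Euclidean signature and normalize the couplings by

$$S=\int d^4x\sqrt g\,\Big\{\frac{1}{2\lambda}C^2+\frac1\xi R^2\Big\}.\tag{1}$$

For $p\gg m$, the one-loop form factor of $C^2$ replaces $1/\lambda$ with

$$\frac1{\lambda(\mu)}+\beta_{1/\lambda}\log\frac p\mu+\Delta\beta_{1/\lambda}\log\frac pm+{\rm const},\tag{2}$$

and similarly for $\xi$. The momentum running of [1,2] is $\beta^{\rm ph}=\beta+\Delta\beta$. Since $\beta$ is known, we only need the coefficient of $\log m$.

### A. Computational approach

Let ${\cal D}={\cal D}_0+V$ be a fourth order Hessian on an asymptotically flat background. The flat propagator $G={\cal D}_0^{-1}$ is homogeneous of degree $-4$, and the vertices in $V$ are polynomial in the momenta. We take the external momenta to be non-exceptional, meaning that no proper subset of them sums to zero.

The term of $\Gamma_1=\frac12{\rm Tr}\log{\cal D}$ with $j$ propagators is $(-1)^{j+1}{\rm Tr}(GV)^j/2j$. The momenta of two lines differ by a partial sum of external momenta. Hence only one line at a time can be soft, and the rest of the integrand is regular there. The divergence is logarithmic, and the $j$ choices of the soft line cancel the factor $1/j$. Up to terms that are finite for $m\to0$,

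$$\Gamma_1=\frac\ell2\,{\rm tr}\big[\bar G\,(V-VGV+\dots)_{k=0}\big],\qquad \ell=\frac{1}{(4\pi)^2}\log\frac{p^2}{m^2},\tag{3}$$

where $\bar G$ is the average of $k^4G(k)$ over directions.

The series in (3) is a tree-level quantity. Let $\sigma$ be a constant fluctuation and $w$ a fluctuation with no zero momentum component. Since ${\cal D}_0\sigma=0$, solving for $w$ shows that (3) equals

$$\langle T(\sigma)\rangle,\qquad T(\sigma)=\underset{w}{\rm stat}\ \tfrac12(\sigma+w)\cdot{\cal D}(\sigma+w),\qquad\langle\sigma\sigma\rangle=\ell\,\bar G,\tag{4}$$

where "stat" denotes the stationary value. This formula holds to all orders in the background curvature. Second order operators, such as those of the ghosts, have no infrared logarithm.

### B. Beta functions

The scalar model of [2] has

$${\cal D}=\Box^2+\nabla_\mu(\xi_1R^{\mu\nu}+\xi_2g^{\mu\nu}R)\nabla_\nu+E,$$

with $E=\lambda_1C^2+\lambda_2R_{\mu\nu}R^{\mu\nu}+\lambda_3R^2+\lambda_4\Box R$. Here ${\cal D}\sigma=E\sigma$, so

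$$\langle T\rangle=\frac\ell2\int d^4x\sqrt g\,\big(E-E\,{\cal D}^{-1}E\big).\tag{5}$$

At second order in the curvature this gives

$$(4\pi)^2\Delta\beta_{1/\lambda}=2\lambda_1+\lambda_2,\qquad(4\pi)^2\Delta\beta_{1/\xi}=\tfrac13\lambda_2+\lambda_3-\lambda_4^2 .$$

These agree with [2], except that both $R^2$ beta functions printed there carry an overall factor of two relative to the normalization (1). The factor is already visible for ${\cal D}=\Box^2$, where two minimal scalars give $1/36$ rather than $1/18$.

## III. Higher-derivative conformal gravity

### A. The constant mode of the metric

We set up the computation for the action (1), with conformal gravity corresponding to $1/\xi=0$. To extract the form factors we use the background

$$\bar g=d\tau^2+\big(\delta_{ij}+\psi_{ij}(\tau)\big)dx^idx^j,$$

where $\psi$ is a plane wave of momentum $p$ and $\tau=x^4$. We write $a=\sigma_{44}$, $b_i=\sigma_{4i}$ and $\sigma_{ij}=\hat e_{ij}+\frac t3\delta_{ij}$, with a hat denoting a traceless part.

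Consider a wave $\phi_{\mu\nu}(\tau)$ around the flat metric. Its components $\phi_{4\mu}$ are pure gauge. Treating $\phi$ as a $3\times3$ matrix, we have

$$R_{\mu\nu}R^{\mu\nu}=p^4\big[\tfrac14{\rm tr}\hat\phi^2+\tfrac13({\rm tr}\phi)^2\big],\qquad R^2=p^4({\rm tr}\phi)^2 .\tag{6}$$

Around the constant metric $\delta+\sigma$, the spatial metric is $\gamma_{ij}=\delta_{ij}+\sigma_{ij}$, the lapse is given by $N^2=1+a-b\gamma^{-1}b$, and the wave number is $p/N$. The quadratic action density is therefore

$$Q=p^4\frac{\sqrt{\det\gamma}}{N^3}\Big\{\frac1{4\lambda}\Big[{\rm tr}(\gamma^{-1}\phi\gamma^{-1}\phi)-\tfrac13({\rm tr}\,\gamma^{-1}\phi)^2\Big]+\frac1\xi({\rm tr}\,\gamma^{-1}\phi)^2\Big\}.\tag{7}$$

The stationary $w$ is of order $\sigma\psi$. For the linear split, the part of $T$ that comes from (1) at order $\psi^2$ thus consists of the terms of (7), with $\phi=\psi+w$, that are quadratic in $(\sigma,w)$.

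The gauge fixing term is $\frac12\int\sqrt{\bar g}\,F_\mu Y^{\mu\nu}F_\nu$, with

$$F_\mu=\bar\nabla^\nu h_{\mu\nu}+\zeta\bar\nabla_\mu h,\qquad Y(k)=k^2\Big(\frac{P_T}{\alpha_T}+\frac{P_L}{\alpha_L}\Big),\tag{8}$$

where $P_T$ and $P_L$ are the transverse and longitudinal projectors and $\zeta\neq-1$. Curvature terms in $Y$ do not matter at this order, because $F$ is already linear in $\psi$. In the notation of [4], $\alpha_T=g_1$, $\alpha_L=g_1/(1+g_3-g_4)$ and $\zeta=g_2$.

Rotational invariance leaves two constants in $\bar G$:

$$\langle\sigma_{\mu\nu}\sigma_{\alpha\beta}\rangle=\ell\Big[A\big(\delta_{\mu(\alpha}\delta_{\beta)\nu}-\tfrac14\delta_{\mu\nu}\delta_{\alpha\beta}\big)+\tfrac B4\delta_{\mu\nu}\delta_{\alpha\beta}\Big].\tag{9}$$

In units of $\ell$, and for traceless $\psi$ with $\psi^2={\rm tr}\,\psi^2$, it follows that

$$\begin{gathered}\langle a^2\rangle=\tfrac{3A+B}4,\quad\langle at\rangle=\tfrac{3(B-A)}4,\quad\langle t^2\rangle=\tfrac{3(A+3B)}4,\quad\langle b^2\rangle=\tfrac{3A}2,\quad\langle\hat e^2\rangle=5A,\\ \langle({\rm tr}\,\hat e\psi)^2\rangle=A\psi^2,\quad\langle{\rm tr}\,\hat e\psi\hat e\psi\rangle=\tfrac A6\psi^2,\quad\langle{\rm tr}\,\hat e^2\psi^2\rangle=\tfrac{5A}3\psi^2 .\end{gathered}\tag{10}$$

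### B. Beta function

In conformal gravity we fix Weyl invariance by taking $h$ traceless, as in [2]. For $k$ along $\tau$, the five components of $\hat h_{ij}$ have variance $2\lambda/k^4$, the $h_{4i}$ have variance $\alpha_T/k^4$, and $h_{44}=-h_{ii}$ has variance $\alpha_L/k^4$. The trace of the propagator over its nine components gives

$$A=\tfrac19\big(10\lambda+6\alpha_T+\tfrac43\alpha_L\big),\qquad B=0.\tag{11}$$

We parametrize the metric as

$$g=\bar g+h+\tfrac\omega2\,h\bar g^{-1}h+\dots$$

The only other ultralocal quadratic term, $\bar g\,{\rm tr}h^2$, is a Weyl transformation and drops out. The values $\omega=0,1,2$ correspond to the linear split, the exponential split and the linear split of the inverse metric.

Take $\psi$ traceless, and set $\kappa=p^4/2\lambda$, $w_{ij}=\hat w_{ij}+\frac s3\delta_{ij}$ and $w_{4i}=v_i$. Tracelessness of $\sigma+w$ gives $t=-a$ and $w_{44}={\rm tr}\,\hat e\psi-s$. The gauge conditions become

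$$F_i=\partial_\tau v_i,\qquad F_4=\partial_\tau\big(\tfrac12{\rm tr}\,\hat e\psi-s\big).$$

The parameter $\omega$ adds $\frac\omega2(\delta S/\delta g)\cdot h\bar g^{-1}h$ to the quadratic action. In an orthonormal frame $h=\sigma+w-\frac12\{\psi,\sigma\}$, and $\delta S/\delta g=\kappa\psi+O(\psi^2)$. The term in $\sigma^2$ averages to the trace of the Bach tensor, which vanishes. What remains is $\omega\kappa\,{\rm tr}[\psi\sigma(w-\frac12\{\psi,\sigma\})]$.

Expanding (7) and adding these pieces, we find

$$\begin{aligned}T=T_0+{\rm stat}\Big\{&\kappa\Big[\tfrac12\hat w^2-{\rm tr}\,\hat w\big(\tfrac{4+\omega}3a\psi+(2-\omega)\hat e\psi\big)-\tfrac{1-\omega}3s\,{\rm tr}\,\hat e\psi+\omega\,v\psi b\Big]\\&+\frac{p^4}2\Big[\frac{v^2}{\alpha_T}+\frac{(s-\frac12{\rm tr}\,\hat e\psi)^2}{\alpha_L}\Big]\Big\}.\end{aligned}\tag{12}$$

Up to terms of zero average, the part independent of $w$ is

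$$T_0=\frac\kappa2\Big[\big(\tfrac53a^2+\tfrac32b^2-\tfrac14\hat e^2\big)\psi^2+{\rm tr}\,\hat e\psi\hat e\psi+2\,{\rm tr}\,\hat e^2\psi^2-\tfrac13({\rm tr}\,\hat e\psi)^2-\omega\,{\rm tr}\big(\psi\sigma\{\psi,\sigma\}\big)\Big].$$

By (10), the squared norm of the symmetric traceless part of $\hat e\psi$ averages to $\frac7{12}A\ell\psi^2$. In units of $\frac12\kappa\psi^2A\ell$, the contributions to $\langle T\rangle$ are then as follows.

| Source | Contribution |
|---|---|
| $T_0$ | $\frac{65}{12}-\frac52\omega$ |
| $\hat w$ | $-\frac1{12}(4+\omega)^2-\frac7{12}(2-\omega)^2$ |
| $v$ | $-\alpha_T\omega^2/4\lambda$ |
| $s$ | $-\frac13(1-\omega)-\alpha_L(1-\omega)^2/18\lambda$ |

The classical action is $\frac12\kappa\psi^2$. Adding the $\mu$-running, which does not depend on the gauge or the parametrization [11], we obtain

$$(4\pi)^2\beta^{\rm ph}_{1/\lambda}=\frac{199}{15}+\frac{2A}{\lambda}\Big[\frac{17}{12}-\frac\omega2-\frac{2\omega^2}3-\frac{\alpha_T\,\omega^2}{4\lambda}-\frac{\alpha_L(1-\omega)^2}{18\lambda}\Big].\tag{13}$$

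For $\omega=0$ this reproduces the general gauge result of [4], its Eq. (39), and shows that it factorizes. In the minimal gauge, $\alpha_T=\lambda$ and $\alpha_L=3\lambda/2$, it becomes

$$(4\pi)^2\beta^{\rm ph}_{1/\lambda}=\frac{199}{15}+\frac43(1-\omega)(4+3\omega).\tag{14}$$

The linear split gives the value $93/5$ of [2]. The exponential split gives $199/15$, and the split of the inverse metric gives $-1/15$. Even the sign of the momentum running thus depends on the choice of variable.

### C. Infrared finite gauges

Equation (3) has a consequence beyond the two-point function. In the gauges

$$15\lambda+9\alpha_T+2\alpha_L=0\tag{15}$$

we have $\bar G=0$. Every one-loop $n$-point function of the effective action is then infrared finite at non-exceptional momenta, in every parametrization. Dimensional analysis applies again, and the momentum running is $199/15$. These gauges are analogous to the Fried–Yennie gauge of electrodynamics [12]. They require a negative gauge parameter, which is harmless in perturbation theory.

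## IV. Quadratic gravity

Beyond one loop we include the $R^2$ term, so that the theory is renormalizable [13,14] without any assumption about the Weyl anomaly. Its $\mu$-running is [15]

$$(4\pi)^2\beta_\lambda=-\tfrac{133}{10}\lambda^2,\qquad(4\pi)^2\beta_\xi=-10\lambda^2+5\lambda\xi-\tfrac5{36}\xi^2 .\tag{16}$$

### A. One loop

The two independent scalar modes of the propagator are now $h_{ii}$, with variance $\xi/2k^4$, and $(1+\zeta)h_{44}+\zeta h_{ii}$, with variance $\alpha_L/k^4$. Hence

$$9A=10\lambda+6\alpha_T+\frac{18\alpha_L+(1+4\zeta)^2\xi}{24(1+\zeta)^2},\qquad B=\frac{2\alpha_L+\xi}{8(1+\zeta)^2}.\tag{17}$$

For the linear split, $w_{4\mu}$ appears only in the gauge fixing term, and stationarity sets $F=0$. Write $Q=\frac12\phi K\phi$ and let subscripts denote the order in $\sigma$. Then

$$T=\tfrac12\psi(K_2-K_1K_0^{-1}K_1)\psi=-\tfrac12\psi K_0(K^{-1})_2K_0\psi .$$

The infrared logarithm therefore replaces the propagator of $\psi$ with the average over $\sigma$ of

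$$K^{-1}_{ijkl}=\frac{N^3}{p^4\sqrt{\det\gamma}}\Big[2\lambda\big(\gamma_{i(k}\gamma_{l)j}-\tfrac13\gamma_{ij}\gamma_{kl}\big)+\frac\xi{18}\gamma_{ij}\gamma_{kl}\Big].$$

After extracting a factor $1+t/3$ from each $\gamma$, the scalar prefactor has the quadratic part

$$\tfrac38a^2+\tfrac14at-\tfrac1{72}t^2-\tfrac32b^2+\tfrac14\hat e^2,$$

whose average is $(\frac B4-\frac{11A}{12})\ell$. In terms of the traceless and trace projectors $P_2$ and $P_0$, the tensor structures give $\langle\hat e_{i(k}\hat e_{l)j}\rangle=A\ell(\frac16P_2+\frac53P_0)$ and $\langle\hat e_{ij}\hat e_{kl}\rangle=A\ell P_2$. Comparing with $p^4K_0^{-1}=2\lambda P_2+\frac\xi6P_0$, we find

$$(4\pi)^2\Delta\beta_\lambda=\lambda\Big(\frac B2-\frac{13A}6\Big)+\frac{\xi A}{18},\qquad(4\pi)^2\Delta\beta_\xi=\xi\Big(\frac B2-\frac{11A}6\Big)+40\lambda A.\tag{18}$$

The minimal gauge has $A=2\lambda$ and $B=\frac29\xi-\frac23\lambda$. There (16) and (18) add up to the beta functions of [1],

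$$(4\pi)^2\beta^{\rm ph}_\lambda=-\frac{(1617\lambda-20\xi)\lambda}{90},\qquad(4\pi)^2\beta^{\rm ph}_\xi=70\lambda^2+\lambda\xi-\frac{\xi^2}{36}.$$

In a general gauge they reproduce Eqs. (24)–(26) of [4].

The infrared finite gauges are those with $A=B=0$, for example $\zeta=\frac12$, $\alpha_T=-\frac53\lambda$, $\alpha_L=-\frac12\xi$. It was noticed in [4] that the two runnings coincide on this family. Equation (3) explains why, and extends the statement to all one-loop $n$-point functions and all parametrizations.

### B. Factorization to all orders

We now expand around flat space, with an arbitrary ultralocal parametrization $g(h)=\delta+h+O(h^2)$ and the flat version of (8). We use dimensional regularization with $d=4-2\epsilon$, and include the Gauss–Bonnet term among the counterterms. The infrared regulator is $k^2\to k^2+m^2$ in the denominators of the graviton and ghost propagators, together with the counterterms proportional to $m^2$ and $m^4$ that it requires. The couplings and the parameters $\alpha_{T,L}$ count as the same order.

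We consider two kinds of quantities $X$:

1. Connected Green functions of $h$ at non-exceptional Euclidean momenta.
2. Expectation values of $\sqrt g\,{\cal O}$, where ${\cal O}$ is a scalar made of curvatures and covariant derivatives joined by resolvents $(\Delta+M^2)^{-1}$ of Laplace type operators. Examples are $C(\Delta+M^2)^{-n}C$ and ${\rm tr}(\Delta+M^2)^{-n}(x,x)$.

In the second case the resolvents expand into a connected set of heavy lines of mass $M$. In both cases, $X$ is a finite sum of Feynman integrals at each order.

We use the following theorem [10]. Let the graph ${\cal G}$ depend on a small mass $m$ and on large scales, which are heavy masses or non-exceptional Euclidean momenta. For $m\to0$,

$$I_{\cal G}\sim\sum_{\cal H}I_{{\cal G}/{\cal H}}\circ{\cal T}I_{\cal H}.\tag{19}$$

The hard subgraphs ${\cal H}$ contain all heavy lines and connect all vertices at which large momenta enter. They are one-particle irreducible in the light lines once those vertices are identified. The operation ${\cal T}$ expands the integrand of ${\cal H}$ in $m$ and in the momenta of the lines outside ${\cal H}$. The resulting polynomial is inserted as a vertex in the reduced graph ${\cal G}/{\cal H}$. The expansion is asymptotic for each Laurent coefficient in $\epsilon$, with a remainder bounded by the first omitted power of $m$ times a power of $\log m$.

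Summed over graphs, (19) is an operator product expansion. The reduced graphs add up to expectation values of local operators in the regulated theory, and the hard subgraphs add up to their coefficients.

The reduced graphs depend on the single scale $m$. Assign dimension zero to $h$ and dimension one to each ghost. All vertices then have dimension four, so an operator of dimension $D$ has an expectation value $m^D$ times logarithms. Ghosts occur in pairs, and operators of odd dimension average to zero by $O(d)$ invariance. Up to $O(m^2\log^km)$, only the undifferentiated powers of $h(0)$ survive, with coefficients evaluated at $m=0$.

The coefficient of $h^j(0)$ is the sum of the massless hard graphs with $j$ extra legs at zero momentum. Attaching any number of such legs with weight $\sigma$ amounts to the shift $h\to\sigma+h$ in the Feynman rules. Let $H_X(\sigma)$ be the sum of the massless hard graphs of $X$ computed around the constant metric $g(\sigma)$. We conclude that

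$$X=\big\langle H_X\big(h(0)\big)\big\rangle_m+O(m^2\log^km)\tag{20}$$

**to every loop order and for each Laurent coefficient in $\epsilon$.**

Here $H_X$ is understood as a Taylor series. Only finitely many terms contribute at a given order, because $\langle h^j(0)\rangle_m$ is at least of order $j/2$ in the couplings. The function $H_X$ does not depend on $m$, and the moments $\langle h^j(0)\rangle_m$ do not depend on $X$. All infrared logarithms are thus contained in one universal object, the distribution of the metric at a point. The average that produced (18) is its lowest order variance.

### C. Cancellation in invariant observables

For quantities of the second kind the function $H_{\cal O}(\sigma)$ can be found exactly.

We first show that $H_{\cal O}(0)$ does not depend on the gauge or on the parametrization. Add the invariant term $J\int\sqrt g\,{\cal O}$ to the action of the massless theory. Then $H_{\cal O}(0)$ is the term linear in $J$ of the one-particle irreducible functional $\Gamma$, per unit volume, at $h=0$.

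Under an infinitesimal change of the gauge fixing or of the field variable, $\Gamma$ obeys the Nielsen identity [16]

$$\delta\Gamma=\int\frac{\delta\Gamma}{\delta h}\,Z .$$

Here $Z$ is a sum of irreducible loop graphs plus, for a change of variable, a local term that vanishes at $h=0$. The identity holds order by order in dimensional regularization, which preserves BRST invariance and makes local Jacobians trivial.

At first order in $J$ the right-hand side has two terms, and in each of them one factor is independent of $J$. At $h=0$, the classical part of that factor vanishes. Its loop part consists of massless graphs without external momenta, which are scaleless and also vanish. Hence $\delta H_{\cal O}(0)=0$.

Next write $g(\sigma)=L^TL$ and change coordinates to $x'=Lx$. This is a linear change of the loop momenta, which dimensional regularization allows. It maps $g(\sigma)$ to $\delta$, preserves the form of $S$ and ${\cal O}$, and multiplies the density by $\det L$. Its only other effect is to deform the gauge fixing and the parametrization by power series in $\sigma$. The previous argument does not use their rotational invariance, so this deformation has no effect, and

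$$H_{\cal O}(\sigma)=\sqrt{\det g(\sigma)}\;H_{\cal O}(0).\tag{21}$$

Inserting (21) in (20), the soft factor becomes $\langle\sqrt g\rangle_m$ for every ${\cal O}$. Therefore

$$\lim_{m\to0}\frac{\langle\sqrt g\,{\cal O}\rangle_m}{\langle\sqrt g\rangle_m}=H_{\cal O}(0).\tag{22}$$

**Averages per unit proper volume are infrared finite to all orders. As functions of the bare parameters, their limits are independent of the gauge and of the parametrization.** The same holds for a ratio of two such averages. This is the gravitational counterpart of the Elitzur–David theorem, with the linear group of coordinate changes in the role of the internal symmetry.

### D. Gauge invariant beta functions

To define running couplings we need observables that are also ultraviolet finite. We use spectral sums, whose renormalization is familiar from lattice QCD [17]:

$$\begin{aligned}\Sigma^F_n&=\big\langle\sqrt g\,{\rm tr}(\Delta_{1/2}+M^2)^{-n}(x,x)\big\rangle,\\ \Sigma^V_n&=\big\langle\sqrt g\,\big[{\rm tr}(\Delta_1+M^2)^{-n}-(\Delta_0+M^2)^{-n}\big](x,x)\big\rangle,\end{aligned}\tag{23}$$

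where $\Delta_{1/2}=-\Box+R/4$, $\Delta_1=-\Box+{\rm Ric}$ and $\Delta_0=-\Box$. For each of the two we define

$$\eta=2+M\partial_M\log\Sigma_3=2-6M^2\,\frac{\Sigma_4}{\Sigma_3}.\tag{24}$$

One may regard $4+\eta$ as the spectral dimension at the scale $M$. By (22), $\eta_F$ and $\eta_V$ are infrared finite and gauge invariant.

To prove ultraviolet finiteness, couple $n_f$ Dirac fields, or $n_f$ Proca fields in Stueckelberg form, of mass $M$ to gravity. The divergences of such a theory are removed by field redefinitions and invariant counterterms of dimension at most four [13,14].

For these two probes the only matter parameter is $M$, and it renormalizes multiplicatively. A fermion has no bilinear curvature coupling of dimension four. For the vector, $U(1)$ invariance allows only $F_{\mu\nu}^2$ and $(\partial_\mu\varphi+MA_\mu)^2$. Neither probe admits a matter counterterm proportional to $m^2$.

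The term linear in $n_f$ of the renormalized vacuum energy has two parts. One is the average, in pure gravity, of the probe's ${\rm Tr}\log$. The other is the average of the gravitational counterterms of order $n_f$, which is a polynomial of degree two in $M^2$.

Three derivatives with respect to $M^2$ remove the polynomial and turn the first part into a constant times $\Sigma_3$. Thus $\Sigma_3$, evaluated at the bare mass, is finite up to an $M$-independent factor, which drops out of (24). It follows that $\eta$ has no poles in $\epsilon$ at any $m>0$. Since (22) holds for each Laurent coefficient, the limit $m\to0$ has no poles either.

It remains to compute $\eta$ at first order. For $\Delta=-\Box-P+R/6$ with bundle curvature $\Omega_{\mu\nu}$, the heat trace through second order in curvature is [18]

$${\rm Tr}\,e^{-s\Delta}=\int\frac{d^dx\sqrt g}{(4\pi s)^{d/2}}\,{\rm tr}\Big\{1+sP+s^2\big[R_{\mu\nu}f_1R^{\mu\nu}+Rf_2R+Pf_3R+Pf_4P+\Omega_{\mu\nu}f_5\Omega^{\mu\nu}\big]\Big\}.$$

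With $y=-s\Box$ and $f=\int_0^1du\,e^{-u(1-u)y}$, the form factors are

$$f_1=\frac{f-1+y/6}{y^2},\quad f_2=\frac18\Big[\frac f{36}+\frac{f-1}{3y}-f_1\Big],\quad f_3=\frac f{12}+\frac{f-1}{2y},\quad f_4=\frac f2,\quad f_5=\frac{1-f}{2y}.$$

In $H_{\cal O}(0)$, the graviton contractions of the terms $1$ and $sP$ are scaleless. By (6), the curvature correlators are constants in momentum space:

$$\langle R_{\mu\nu}R^{\mu\nu}\rangle=\tfrac52\lambda+\tfrac16\xi,\qquad\langle R^2\rangle=\tfrac12\xi,\tag{25}$$

while $R_{\mu\nu\alpha\beta}^2=4R_{\mu\nu}^2-R^2$ for plane waves.

The integral $s^2\int d^dk\,(2\pi)^{-d}f_i(sk^2)$ equals $s^\epsilon[c_i/(4\pi)^2\epsilon+O(1)]$, where $c_i$ is the coefficient of $y^{-2}$ in $f_i$ at large $y$. From $f=2/y+4/y^2+\dots$ we get $c_i=(-1,\frac29,\frac43,2,-1)$. After the Laplace transform in $s$,

$$\Sigma_3\propto M^{d-6}\Big[1+M^{-2\epsilon}\Big(\frac{W}{(4\pi)^2\epsilon}+O(1)\Big)\Big],$$

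so that $(4\pi)^2\eta=-2W$, with

$$W=\Big\langle-R_{\mu\nu}^2+\tfrac29R^2+\frac{\frac43R\,{\rm tr}P+2\,{\rm tr}P^2-{\rm tr}\,\Omega^2}{{\rm tr}\,1}\Big\rangle .\tag{26}$$

For the fermion, $P=-R/12$ and ${\rm tr}\,\Omega^2/{\rm tr}\,1=-\frac18R^2_{\mu\nu\alpha\beta}$, so $W_F=-\frac12\langle R_{\mu\nu}^2\rangle$.

For the vector minus the scalar, ${\rm tr}\,1=3$, ${\rm tr}P=-\frac12R$, ${\rm tr}P^2=R_{\mu\nu}^2-\frac14R^2$ and ${\rm tr}\,\Omega^2=-R^2_{\mu\nu\alpha\beta}$, so $W_V=\langle R_{\mu\nu}^2-\frac12R^2\rangle$. Using (25),

$$(4\pi)^2\eta_F=\tfrac52\lambda+\tfrac16\xi+\dots,\qquad(4\pi)^2\eta_V=-5\lambda+\tfrac16\xi+\dots\tag{27}$$

As a check, $\eta_F$ equals the gauge independent one-loop anomalous dimension of the ratio of $M^4$ to the cosmological term, which follows from [19] with $\lambda=f_2^2$ and $\xi=-6f_0^2$ in the notation used there. Related, gauge dependent scaling dimensions of geometric operators were studied in [20].

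The two combinations in (27) are independent. Taking equal renormalized probe masses, we can therefore define

$$\lambda_{\rm inv}(M)=\tfrac2{15}(4\pi)^2(\eta_F-\eta_V),\qquad\xi_{\rm inv}(M)=2(4\pi)^2(2\eta_F+\eta_V).\tag{28}$$

These equal $\lambda$ and $\xi$ at leading order and are finite at every order.

Because $m$ has disappeared, they depend on the scale only through $M/\mu$. They are also independent of $\mu$ at fixed bare parameters. Their logarithms are therefore resummed, to all orders, by the $\mu$-running evaluated at $\mu=M$. The leading terms (27) contain neither $M$ nor the gauge parameters, so the running of these enters only at third order in the couplings. Up to that order,

$$\begin{aligned}(4\pi)^2M\frac{d\lambda_{\rm inv}}{dM}&=-\frac{133}{10}\lambda_{\rm inv}^2,\\(4\pi)^2M\frac{d\xi_{\rm inv}}{dM}&=-10\lambda_{\rm inv}^2+5\lambda_{\rm inv}\xi_{\rm inv}-\frac5{36}\xi_{\rm inv}^2 .\end{aligned}\tag{29}$$

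The same argument applies to any other pair of ultraviolet finite ratios of the type (22) that reduce to $\lambda$ and $\xi$ at leading order. Thus (29) does not depend on our choice of probes.

## V. Conclusions

We have traced the difference between the two runnings of four-derivative gravity to the fluctuations of the constant mode of the metric.

For conformal gravity, Eq. (13) gives the one-loop momentum running in closed form. The excess of $93/5$ over $199/15$ is a soft average. It changes with the gauge and the parametrization, and it is absent when the off-shell functions are infrared finite.

For quadratic gravity, the soft average factorizes to all orders and cancels in invariant Euclidean observables. This yields the gauge invariant couplings (28), which run according to (29). In the tachyon free region $\lambda>0$, $\xi<0$, every term in the beta function of $\xi_{\rm inv}$ is negative, so no trajectory in that region is asymptotically free. In particular, the coefficient of $\lambda^2$, whose sign was the open input in [6], is $-10$ for these couplings. The value $+70$ of [1] includes the soft term $40\lambda A=80\lambda^2$ of (18).

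Our results are perturbative and do not address unitarity. For conformal gravity they are limited to one loop, and the massive probes used above are not Weyl invariant. They also do not cover on-shell Minkowski amplitudes, to which (19) does not apply and where the logarithms of [3,5] arise. Extending the factorization to those kinematics remains open.
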